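\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Reg}{\mathtt{Reg}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}

\title[Precise regret of UCB at the optimal rate]{UCB algorithms for multi-armed bandits:\\ Precise regret with optimal error, including under-exploration}
\author{Claude}
\date{Autonomous unpublished manuscript}

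\begin{abstract}
Han, Khamaru and Zhang approximated the expected regret of the \texttt{UCB1} algorithm in Gaussian bandits through a noiseless fixed point equation. At the exploration rate $\gamma=\sqrt{2\log T}$ their relative error is of order $\sqrt{\log\log T/\log T}$, provided the number of arms and the gaps are not too large. For substantially smaller $\gamma$ their formula fails.

We show that a single correction makes the formula valid for every $\gamma$ above a universal constant, every horizon, every number of arms and all gaps. Each gap is increased by an independent copy of the depth to which an index ever falls below its mean. The error is then $O(\gamma^{-2})$ in relative terms, plus the regret of $O(1)$ pulls of each arm. Neither term can be improved.

It follows that the noiseless formula has the optimal rate $1/\log T$ at $\gamma=\sqrt{2\log T}$, up to rounding, and that it is uniformly accurate if and only if $\gamma^2-2\log T+5\log\log T\to\infty$. We also find the regret of a fixed instance when $\gamma$ diverges arbitrarily slowly, and the smallest maximal regret over all tunings. For $\gamma=\sqrt{2\log T}$ we give a further formula whose relative error is $O(1/\log T)$ with no restriction on the instance.
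\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and the motivating questions}

In a Gaussian bandit with $K\ge2$ arms and horizon $T\ge K$, pulling arm $A_t$ in round $t$ yields $\mu_{A_t}$ plus an independent $\mathcal N(0,1)$ noise. A general noise level $\sigma$ reduces to this case by scaling. With gaps $\Delta_a\equiv\max_b\mu_b-\mu_a$, and with $n_{a;t}$ the number of pulls of arm $a$ in the first $t$ rounds, the expected regret is
\[
R\equiv\sum_{a\in[K]}\Delta_a\,\E n_{a;T}.
\]
We study the \texttt{UCB1} algorithm \cite{Lai87,ACF02}, which adds a bonus $\gamma/\sqrt n$ to each sample mean based on $n$ observations.

Han, Khamaru and Zhang \cite{HKZ24} compared $R$ with the regret $\Reg_T^\ast$ of the noiseless, continuous-time version of the algorithm. Their main theorem \cite[Theorem 3.2]{HKZ24} states that
\begin{equation}\label{eq:HKZ}
\bigg|\frac{R}{\Reg_T^\ast}-1\bigg|\le C\bigg(\frac{\sqrt{\log\gamma}+\sqrt{\log\log T}}{\gamma}+\frac KT+\frac{\|\Delta\|_\infty^2}{\gamma^2}+\frac{Te^{-\gamma^2/2}}{\gamma^2}\bigg)
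\end{equation}
whenever the first three terms are small. Three questions remain.
\begin{enumerate}
\item[(Q1)] What is the true size of the error in \eqref{eq:HKZ}?
\item[(Q2)] What is the regret when $\gamma$ is too small for the last term to vanish?
\item[(Q3)] What is the regret when $K/T$ or $\|\Delta\|_\infty/\gamma$ is not small?
\end{enumerate}
We answer (Q1) and (Q2) for all $\gamma$ above a universal constant. We answer (Q3) up to a constant factor for all such $\gamma$, and up to a factor $1+O(1/\log T)$ for $\gamma=\sqrt{2\log T}$.

\subsection{Precise regret}

Besides \cite{HKZ24}, two lines of work bear on these questions.
\begin{enumerate}
\item[(R1)] \emph{Typical behavior.} For \texttt{UCB1} and its anytime variants, the arm pulls obey laws of large numbers \cite{KZ21} and central limit theorems, the latter for fixed gaps \cite{FG22} and for two arms with arbitrary gap \cite{CL25}. Wang, Chen and Lu \cite{WCL26} refine the approximation for fixed instances in order to compute the bias of the sample means. The relative fluctuations found in these works have order $1/\gamma$.
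\item[(R2)] \emph{Rare failures.} An optimal arm with poor early rewards may be abandoned. This produces heavy regret tails \cite{FG21}, and linear regret when $\gamma$ is constant \cite{BHSS23}. Ren and Zhang \cite[Theorem 1]{RZ24} control this event through the minimum of the optimal index. They obtain an upper bound of Lai--Robbins type, with relative correction of order $\gamma^{-2}+\gamma^{-5}Te^{-\gamma^2/2}$ when $\gamma^2\asymp\log T$. The bound is one-sided, and it is not tight for small gaps.
\end{enumerate}

Our formula accounts for both effects. Let $S_n$ be a standard Gaussian random walk, and define the \emph{depth}
\begin{equation}\label{eq:D}
D\equiv-\inf_{n\ge1}\bigg(\frac{S_n}{n}+\frac{\gamma}{\sqrt n}\bigg).
\end{equation}
Take independent copies $D_1,\dots,D_K$ of $D$ and compute the noiseless allocation as if the gaps were $\Delta_a+D_a$. Let $\Reg_T^\dagger$ be the expected regret of this allocation under the true gaps. Theorem \ref{thm:main} states that
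\begin{equation}\label{eq:main}
|R-\Reg_T^\dagger|\le C\big(\gamma^{-2}\Reg_T^\dagger+\|\Delta\|_1\big)\qquad\text{for all }\gamma\ge C,\ T\ge K\text{ and }\Delta .
\end{equation}
No relation among the parameters is assumed. In particular, \eqref{eq:main} covers $\gamma^2\ll\log\log T$, where the arm pulls need not concentrate at all.

In the range of \eqref{eq:HKZ}, it follows that the first term there can be replaced by $\gamma^{-2}$ and the last by $\gamma^{-5}Te^{-\gamma^2/2}$. After this change each of the four terms is attained (Corollary \ref{cor:star} and Proposition \ref{prop:sharp}). The term $\|\Delta\|_1$ in \eqref{eq:main} is a rounding error. Theorem \ref{thm:canon} removes it for $\gamma=\sqrt{2\log T}$ by using a different fixed point equation.

\subsection{Organization}
Section \ref{sec:ideas} describes the method, and Section \ref{sec:results} states the results. Sections \ref{sec:prelim} and \ref{sec:proofs} contain the proofs. The Appendix collects boundary crossing estimates.

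\subsection{Notation}
We write $[K]=\{1,\dots,K\}$ and $x_+=\max(x,0)$. The letters $C,c$ denote positive universal constants that may change from line to line, and $\asymp$ means equality up to such constants. The variable $Z$ is standard normal, with density $\varphi$ and upper tail $\bar\Phi$. Stochastic order is written $\preceq$, and $\|X\|_p=(\E|X|^p)^{1/p}$ for a random variable $X$. We set $1/0=\infty$ and $0\cdot\infty=0$. Every gap vector has a zero entry, and $\Delta\ne0$ whenever we divide by a regret.

\section{Principles of the approach}\label{sec:ideas}

This section is informal and is not used in the proofs.

The allocation of an index policy is determined by the running minima of the indices. This is classical in the theory of Gittins indices \cite{Whi80,Man86,EK93}. We use the consequence that $\E n_{a;T}$ depends only on the \emph{one-dimensional marginals} of those minima. Paths therefore need not be controlled uniformly in time, which is where $\log\log T$ enters \eqref{eq:HKZ}.

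By time inversion, the running minimum of a centered index after $n$ pulls is close in law to
\[
(\gamma+Z)/\sqrt n-D,\qquad Z\text{ and }D\text{ independent}.
\]
We prove this as a pair of stochastic inequalities in which $\gamma+Z$ is moved by $O(1/\gamma)$. The algorithm is thereby replaced by a static allocation problem. For $D=0$ this problem resembles the perturbed fluid systems of \cite{CL25,WCL26}, and we linearize it as those papers do. The linear term has mean zero, which leaves an error of order $\gamma^{-2}$.

The main difficulty is that $R$ may be dominated by an event of arbitrarily small probability on which many good arms are abandoned together. A small relative error for each arm would then accumulate. Lemma \ref{lem:deep} avoids this by using the regularity of the hazard rate of $D$.

\section{Precise regret}\label{sec:results}

\subsection{The \texttt{UCB1} algorithm}
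Fix $\gamma>0$, possibly depending on $T$. Each arm is pulled once. In each later round $t$ the algorithm pulls an arm that maximizes the index
\[
\hat\mu_{a;t-1}+\gamma/\sqrt{n_{a;t-1}},
\]
where $\hat\mu_{a;t-1}$ is the average reward of arm $a$ so far. This is Algorithm 1 of \cite{HKZ24}.

\subsection{The fixed point equation and related quantities}

For $g\in\R^K$ and $t>0$, let $\ell(t;g)$ be the unique $\ell>-\min_a g_a$ with
\[
\sum_{a\in[K]}\frac{\gamma^2}{(\ell+g_a)^2}=t,\qquad\text{and put}\qquad \nu_a(t;g)\equiv\frac{\gamma^2}{(\ell(t;g)+g_a)^2},\quad \nu_a(0;g)\equiv0 .
\]
The level $\ell(t;g)$ decreases in $t$ and in each $g_b$. Hence $\nu_a$ increases in $t$ and in $g_b$ for $b\neq a$, and decreases in $g_a$.

\begin{definition}
Let $G_a\equiv\Delta_a+D_a$, where $D_1,\dots,D_K$ are independent copies of \eqref{eq:D}.
\begin{enumerate}
\item The noiseless quantities of \cite{HKZ24} are $n^\ast_{a;t}\equiv\nu_a(t;\Delta)$ and $\Reg^\ast_t\equiv\sum_a\Delta_an^\ast_{a;t}$.
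\item The corrected quantities are $n^\dagger_{a;t}\equiv\E\,\nu_a(t;G)$ and $\Reg^\dagger_t\equiv\sum_a\Delta_an^\dagger_{a;t}$.
\end{enumerate}
\end{definition}

The law of $D$ depends on $\gamma$ only. We also set
\[
\vartheta\equiv\gamma^{-5}\,Te^{-\gamma^2/2}.
\]

\subsection{Characterization of the expected regret}

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that for all $\gamma\ge C$, all $T\ge K\ge 2$ and all $\Delta$,
\[
|R-\Reg_T^\dagger|\le C\big(\gamma^{-2}\Reg_T^\dagger+\|\Delta\|_1\big).
\]
\end{theorem}

Since $R\ge\|\Delta\|_1$, this gives $R\asymp\Reg^\dagger_T+\|\Delta\|_1$ throughout the stated range. The theorem rests on a bound for each arm.

\begin{proposition}\label{prop:arm}
There is a universal constant $C$ such that for $\gamma\ge C$ and every $a\in[K]$,
\[
(1-C\gamma^{-2})\,n^\dagger_{a;T_-}\le\E n_{a;T}\le(1+C\gamma^{-2})\,n^\dagger_{a;T_+}+1,
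\]
where $T_-\equiv(1-C\gamma^{-2})(T-K)$ and $T_+\equiv(1+C\gamma^{-2})T$.
\end{proposition}

\subsubsection{Relation to the noiseless formula}

\begin{corollary}\label{cor:star}
If $\gamma^2\ge\max(C,3\log\log T)$, then
\[
\bigg|\frac{R}{\Reg^\ast_T}-1\bigg|\le C\bigg(\frac1{\gamma^2}+\frac KT+\frac{\|\Delta\|_\infty^2}{\gamma^2}+\vartheta\bigg).
\]
\end{corollary}

No term in Theorem \ref{thm:main} or Corollary \ref{cor:star} can be replaced by one of smaller order.

\begin{proposition}\label{prop:sharp}
In \textup{(1)} and \textup{(2)}, let $K=2$, $\Delta=(0,1/\gamma)$ and $T,\gamma\to\infty$. In \textup{(3)} and \textup{(4)}, fix $K$, $T$ and an integer $j\ge1$, and let $\gamma\to\infty$.
\begin{enumerate}
\item If $\gamma=\sqrt{2\log T}$, then $R/\Reg_T^\ast$ and $R/\Reg_T^\dagger$ are at most $1-(1-o(1))\gamma^{-2}$.
\item We always have $R/\Reg_T^\ast\ge1+c\vartheta-o(1)$.
\item If $T=(j+1)K-1$ and $\Delta=(0,\dots,0,\sqrt\gamma)$, then $R/\|\Delta\|_1\to j$, whereas $\Reg^\ast_T/\|\Delta\|_1$ and $\Reg^\dagger_T/\|\Delta\|_1$ tend to $T/K\ge j+1/2$.
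\item If $K=2$, $T>2j+1$, and $\Delta_2/\gamma$ is fixed so that $n^\ast_{2;T}=j+1/2$, then $R/\Reg_T^\ast-1\to1/(2j+1)\ge\Delta_2^2/(2\gamma^2)$.
\end{enumerate}
\end{proposition}

\begin{remark}
Let $T,\gamma\to\infty$ and $2\le K_T=o(T)$. By Corollary \ref{cor:star} and Proposition \ref{prop:sharp}(2), the ratio $R/\Reg^\ast_T$ tends to $1$ uniformly over $K\le K_T$ and $\|\Delta\|_\infty\le1$ if and only if $\vartheta\to0$. This condition is equivalent to
\[
\gamma^2-2\log T+5\log\log T\to+\infty .
\]
\end{remark}

\subsubsection{Relation to the Lai--Robbins bound}

\begin{corollary}\label{cor:LR}
Fix an instance with $k_0$ optimal arms and smallest positive gap $\Delta_{\min}$. If $\gamma\to\infty$ and $\gamma^2=o(T)$, then
\[
R=(1+o(1))\bigg(\sum_{a:\Delta_a>0}\frac{\gamma^2}{\Delta_a}+T\Delta_{\min}\,\bar\Phi(\gamma+\Delta_{\min})^{k_0}\bigg).
\]
\end{corollary}

The first term dominates when $\gamma\ge\sqrt{(2/k_0)\log T}-\Delta_{\min}$. When $\gamma^2=2\beta\log T$ with $0<\beta<1/k_0$, the regret is $T^{1-k_0\beta+o(1)}$. For $k_0\ge2$ the regret can thus fall below the bound of Lai and Robbins \cite{LR85}. There is no conflict, because the same tuning has polynomial regret on other instances.

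\subsubsection{Relation to the maximal regret}

With the usual tuning, \texttt{UCB1} misses the minimax rate by a factor $\sqrt{\log T}$; see \cite{KZ21} and \cite[Corollary 3.5]{HKZ24}. The next result determines how much can be gained by tuning.

\begin{corollary}\label{cor:max}
Fix $K$ and let $c_K\equiv\max_{1/K\le p\le1}\{\sqrt{(K-1)(1-p)}-(1-p)/\sqrt p\}$. As $T\to\infty$,
\[
\inf_{\gamma>0}\ \sup_{\|\Delta\|_\infty\le1}R=(c_K+o(1))\sqrt{T\log T},
\]
and this value is achieved by $\gamma^2=\log T+2\log\log T$.
\end{corollary}

\subsection{Characterization without rounding error}

For $x\in\R$ let
\[
\tau(x)\equiv\inf\{n\ge1:S_n/n+\gamma/\sqrt n\le x\},\qquad \mm(x)\equiv\E\tau(x).
\]
For large $\gamma$, the function $\mm$ decreases continuously from $\infty$ to $1$ on $(0,\infty)$; see Section \ref{sec:canon}. For $K<T$ we may therefore define $\ell^\sharp>0$ and $\Reg_T^\sharp$ by
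\[
\sum_a\mm(\ell^\sharp+\Delta_a)=T,\qquad\Reg_T^\sharp\equiv\sum_a\Delta_a\,\mm(\ell^\sharp+\Delta_a).
\]

\begin{theorem}\label{thm:canon}
Let $\gamma=\sqrt{2\log T}$ and $T\ge C$. For all $2\le K<T$ and all $\Delta$,
\[
\big|R/\Reg_T^\sharp-1\big|\le C/\log T .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:canon} is proved for this exploration rate only, and we do not claim that its error is optimal for $\Reg_T^\sharp$. All our proofs use that the noise is Gaussian.
\end{remark}

\section{Proof preliminaries}\label{sec:prelim}

Unless stated otherwise, $\gamma$ exceeds a large universal constant. We take $\mu_1=\max_a\mu_a=0$ and put
\[
\eta\equiv\gamma^{-2},\qquad\eps\equiv\gamma^{-100},\qquad M\equiv\gamma^6,\qquad\delta\equiv\gamma/\sqrt T .
\]
Let $Y_n\equiv S_n/n+\gamma/\sqrt n$ and $V_n\equiv\min_{k\le n}Y_k$. Let $H_n(x)\equiv\Prob(V_n>x)=\Prob(\tau(x)>n)$, with $H_0\equiv1$. Each arm $a$ carries an independent copy of these objects, and its index after $n$ pulls is $Y_{a,n}-\Delta_a$.

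Almost surely $Y_n\to0$, and $Y_n<0$ for some $n$ by the law of the iterated logarithm. So the infimum in \eqref{eq:D} is attained, $0<D<\infty$, and $D$ has no atoms. For $y\in\R$ write
\[
s(y)\equiv\Prob(D\le y),\qquad q(y)\equiv1-s(y),\qquad h(y)\equiv-\log q(y).
\]

We use three standard results.
\begin{itemize}
\item Harris's inequality \cite{Har60}: increasing events of independent real variables are positively correlated.
\item Pr\'ekopa's theorem \cite{Pre73}: marginals of log-concave functions are log-concave.
\item The Marcinkiewicz--Zygmund inequality: $\|\sum_iX_i\|_p^2\le C_p\sum_i\|X_i\|_p^2$ for independent centered $X_i$ and $p\ge2$.
\end{itemize}

\subsection{Regularity of the depth}

\begin{lemma}\label{lem:depth}
The following hold.
\begin{enumerate}
\item If $x\in\R$, $m\ge0$, $r\ge0$ and $r\sqrt m\le\eps^2$, then $H_m(x)\ge(1-C\eps^2)\,s(r-x)$.
\item If $y>0$ and $\lambda\ge1$, then $s(\lambda y)\le\sqrt{2\lambda}\,s(y)$. In particular $s(y)>0$.
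\item Let $y\ge0$, and let $X$ have the law of $D-y$ given $D>y$. For all $r>0$,
\[
\E\min(1,r^2/X^2)\le C\,\Prob(X\le r)\le C\,[h(y+r)-h(y)].
\]
\item If $r,\rho\in(0,y)$, then $h(y+r)-h(y)\le3(r/\rho)[h(y)-h(y-\rho)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). We may assume $m\ge1$ and $z\equiv r-x>0$. Let $m_j\equiv\lfloor m/2^j\rfloor$. By Harris's inequality and Lemma \ref{lem:cross}(1), $H_{m_j}(-z)\ge0.9\,H_{m_{j+1}}(-z)$. The increment $S_{m_j}-S_{m_{j+1}}$ is independent of the first $m_{j+1}$ steps, so
\[
\E\big[|S_{m_j}-S_{m_{j+1}}|;V_m>-z\big]\le\sqrt{m_j}\,H_{m_{j+1}}(-z)\le\sqrt m\,2^{-j/2}\,0.9^{-j-1}H_m(-z).
\]
Summing over $j$ gives $\E[S_m\mid V_m>-z]\le C\sqrt m$. Shifting the mean of the increments by $-r$ and applying Jensen's inequality,
\[
H_m(x)=\E\big[e^{-rS_m-mr^2/2};V_m>-z\big]\ge e^{-Cr\sqrt m-mr^2/2}H_m(-z).
\]
Finally, $H_m(-z)\ge s(z)$.

(2). Let $m\equiv\lfloor\eps^4/y^2\rfloor$ and $n\equiv\lceil y^{-2}\rceil$, so that $n/(m+1)\le2\eps^{-4}$. By Lemma \ref{lem:cross}(1)--(2), with probability at least $0.9$ we have $Y_k>-y$ for all $k>m$. Harris's inequality and part (1) with $r=y$ give $s(y)\ge0.9\,H_m(-y)\ge s(2y)/\sqrt2$. Now iterate.

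(3). The constraints $Y_k>-y$, $k\le n$, are linear in $y$ and the increments. By Pr\'ekopa's theorem, $s(y)=\lim_nH_n(-y)$ is log-concave. For $\lambda\ge1$, let $s_1,s_2,s_3$ be its values at $y+r/2$, $y+r$ and $y+\lambda r$. Then
\[
s_3-s_2\le s_3\log\frac{s_3}{s_2}\le2\lambda s_3\log\frac{s_2}{s_1}\le2\lambda\frac{s_3}{s_1}(s_2-s_1)\le4\lambda^{3/2}(s_2-s_1),
\]
where the last step uses (2). Hence $\Prob(X\le\lambda r)\le5\lambda^{3/2}\Prob(X\le r)$. The first inequality now follows from
\[
\E\min(1,r^2/X^2)=\int_1^\infty2\lambda^{-3}\,\Prob(X\le\lambda r)\dd\lambda .
\]
The second is the bound $1-e^{-u}\le u$.

(4). Let $\tau\equiv\tau(-y)$. On $\{\tau<\infty\}$, an event of probability $q(y)$, we have $A\equiv-S_\tau\ge y\tau$. For every real $u<y$, the same change of measure gives
\[
q(y-u)=\E\big[e^{uA-\tau u^2/2};\tau<\infty\big]\ge\E\big[e^{A(u-u^2/(2y))};\tau<\infty\big].
\]
Taking $u=\rho$ shows that $\alpha\equiv\E[A\mid\tau<\infty]$ is finite. By Jensen's inequality, $h(y)-h(y-u)\ge\alpha(u-u^2/(2y))$. The choices $u=\rho$ and $u=-r$ yield $h(y)-h(y-\rho)\ge\alpha\rho/2$ and $h(y+r)-h(y)\le3\alpha r/2$.
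\end{proof}

\subsection{Time continuity}

The first assertion below is contained in \cite[Lemma 6.1]{HKZ24}. The second needs an averaging argument, because the depths can reverse the order of the arms.

\begin{lemma}\label{lem:time}
For $t>0$ and $\lambda\ge1$ we have $\Reg^\ast_{\lambda t}\le\lambda\Reg^\ast_t$ and $\Reg^\dagger_{\lambda t}\le\lambda^C\Reg^\dagger_t$. Moreover, $\Reg^\dagger_t\le t\|\Delta\|_1/K$.
\end{lemma}

\begin{proof}
Fix $y\ge0$ such that $B\equiv\{a:\Delta_a>y\}$ is nonempty, and let $\nu_B\equiv\sum_{a\in B}\nu_a(t;G)$. Since $\Reg^\dagger_t$ is the integral of $\E\nu_B$ over $y$, the second claim follows once we show $t\,\E\partial_t\nu_B\le C\,\E\nu_B$.

Put $u\equiv\min_{a\in B}G_a$, $z\equiv\ell(t;G)+u>0$ and $r_b\equiv z/(\ell(t;G)+G_b)$. Then
\[
\frac{\nu_a}{t}=\frac{r_a^2}{\sum_br_b^2},\qquad\partial_t\nu_a=\frac{r_a^3}{\sum_br_b^3}\in[0,1].
\]
Let $Q\equiv\{b\notin B:G_b>u\}$. We have $r_b\le1$ on $B$, with equality for some arm, and $r_b\ge1$ outside $B\cup Q$. Therefore
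\begin{equation}\label{eq:elastic}
\frac{t\,\partial_t\nu_B}{\nu_B}=\frac{\sum_Br_b^3}{\sum_Br_b^2}\cdot\frac{\sum_br_b^2}{\sum_br_b^3}\le1+\frac{\sum_Qr_b^2}{\Gamma},\qquad\Gamma\equiv1+\sum_Qr_b^3 .
\end{equation}
If $G$ is replaced by $\Delta$, then $Q$ is empty, and the first claim follows.

Condition on $Q$ and on $(G_b)_{b\notin Q}$. The variables $X_b\equiv G_b-u$, $b\in Q$, are then independent. Each has a law as in Lemma \ref{lem:depth}(3), because $u>\Delta_b$. Also $r_b=(1+X_b/z)^{-1}$.

Fix $b\in Q$, and mark with a prime the quantities computed with arm $b$ deleted. They do not depend on $X_b$. We claim that $z'\le z\le\sqrt2z'$. The first inequality is clear. For the second, raising $z'$ to $\sqrt2z'$ removes $\gamma^2/(2z'^2)$ pulls from the arm attaining $u$, and arm $b$ takes at most that many at the new level.

It follows that $\nu_B\asymp\nu_B'$, $\Gamma\asymp\Gamma'$ and $r_b\asymp(1+X_b/z')^{-1}$. Integrating over $X_b$ alone, Lemma \ref{lem:depth}(3) gives
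\[
\E(1+X_b/z')^{-2}\le C\,\Prob(X_b\le z')\le8C\,\E(1+X_b/z')^{-3}.
\]
Thus $\E[\nu_Br_b^2/\Gamma]\le C\,\E[\nu_Br_b^3/\Gamma]$. Summing over $b\in Q$ and using \eqref{eq:elastic} proves the second claim.

If $\Delta_a\ge\Delta_b$, exchanging these two gaps can only increase $\nu_a$. By symmetry, $n^\dagger_{a;t}\le n^\dagger_{b;t}$. Chebyshev's sum inequality gives the last claim.
\end{proof}

\subsection{Comparison inequalities}

For a fixed arm $a$, let
\[
\Psi(v,t)\equiv\Prob\Big(\sum_{b\ne a}\tau_b(v+\Delta_b)\le t\Big).
\]
This function is nondecreasing in both arguments.

\begin{lemma}\label{lem:exact}
The following hold.
\begin{enumerate}
\item For every $v\in\R$, the differences $n_{b;T}-\tau_b(v+\Delta_b)$, $b\in[K]$, are all nonnegative or all nonpositive.
\item $\E n_{a;T}=1+\sum_{n\ge1}\E\,\Psi(V_n-\Delta_a,T-n-1)$.
\item If $0<r\le\Delta_a/2$, then $\E n_{a;T}\le\mm(\Delta_a-r)+q(r)\,\mm(\Delta_a/2)+Tq(\Delta_a/2)$.
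\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely all index values are distinct.

(1). If one difference is positive, some arm was chosen while its index was at most $v$. At that moment every index was at most $v$, so all the differences are nonnegative.

(2). Run the algorithm indefinitely, and let $v\equiv V_{a,n}-\Delta_a$. Until its $(n+1)$-th pull, arm $a$ has index at least $v$. So until then no other arm $b$ is pulled more than $\tau_b(v+\Delta_b)$ times. Conversely, at or before that pull, arm $a$ is chosen with index exactly $v$. Each $b\ne a$ has then been pulled at least $\tau_b(v+\Delta_b)$ times. Hence the $(n+1)$-th pull of $a$ occurs in round $n+1+\sum_{b\ne a}\tau_b(v+\Delta_b)$, and never if this sum is infinite. Now use the independence of the arms.

(3). The index of arm $1$ never falls below $-D_1$, so $n_{a;T}\le\min\{T,\tau_a(\Delta_a-D_1)\}$. Split the range of $D_1$ at $r$ and $\Delta_a/2$.
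\end{proof}

\begin{lemma}\label{lem:sandwich}
There are random variables $W_+\ge\gamma/2$ and $W_-\in[\gamma/2,2\gamma]$, independent of $D$ and with laws depending only on $\gamma$, such that for all $n\ge1$ and $x\in\R$,
\begin{equation}\label{eq:sand}
(1-\eps)\,\Prob(W_-/\sqrt n-D>x)\le H_n(x)\le\Prob(W_+/\sqrt n-D>x).
\end{equation}
They satisfy $|\E W_\pm-\gamma|\le C/\gamma$ and $\|W_\pm-\gamma\|_{32}\le C$, and $W_\pm-\gamma$ tends to $Z$ in law as $\gamma\to\infty$. Consequently, with an independent $J\sim\mathrm{Bernoulli}(1-\eps)$,
\begin{equation}\label{eq:sandtau}
J\,\frac{W_-^2}{(x+D)_+^2}\preceq\tau(x)\preceq1+\frac{W_+^2}{(x+D)_+^2}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Upper bound.} Let $W_+\equiv\max(\gamma+Z,\gamma/2)+1/\gamma$, independent of the walk. Put
\[
\Lambda_n\equiv Y_n-V_n\ge0,\qquad\zeta_n\equiv\sqrt n\,\sup_{k\ge n}(-Y_k).
\]
The variable $\Lambda_n$ is a function of the bridge $(S_k-kS_n/n)_{k\le n}$, so it is independent of $(Y_n,\zeta_n)$. Since $D=\max(\Lambda_n-Y_n,\zeta_n/\sqrt n)\le\Lambda_n+\zeta_n/\sqrt n$, we have
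\[
W_+/\sqrt n-D\ge(W_+-\zeta_n)/\sqrt n-\Lambda_n,\qquad V_n=Y_n-\Lambda_n .
\]
As $\sqrt nY_n$ has the law of $\gamma+Z$, it suffices to show that $\Prob(W_+-\zeta_n>r)\ge\bar\Phi(r-\gamma)$ for all $r$.

If $r\le\gamma/4$, put $w\equiv\gamma-r\ge3\gamma/4$. By Lemma \ref{lem:cross}(2),
\[
\Prob(W_+-\zeta_n\le r)\le\Prob(\zeta_n\ge\gamma/2-r)\le Cw^2e^{-(w+\gamma/2)^2/2}\le\bar\Phi(w).
\]
If $r>\gamma/4$, the same lemma with $v=1/(2\gamma)$ gives
\[
\Prob(W_+-\zeta_n>r)\ge(1-C\gamma^2e^{-\gamma^2/2})\,\bar\Phi\big(r-\gamma-1/(2\gamma)\big).
\]
The ratio $\bar\Phi(u-1/(2\gamma))/\bar\Phi(u)$ increases in $u$ by log-concavity, and it exceeds $1+e^{-\gamma^2/3}$ at $u=-3\gamma/4$. This settles the second case.

\emph{Lower bound.} Let $m\equiv\lfloor\eps^5n\rfloor$. Comparing covariances shows that
\begin{equation}\label{eq:invert}
\big(\sqrt n(Y_n-Y_k)\big)_{k\le n}\overset{d}{=}\big(\mathsf B(n/k-1)-\gamma(\sqrt{n/k}-1)\big)_{k\le n}
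\end{equation}
for a standard Brownian motion $\mathsf B$. The left side is independent of $Y_n$. Hence $\sqrt n\min_{m<k\le n}Y_k\succeq\gamma+Z-d$, where $d$ is defined in Lemma \ref{lem:cross}(3) and is independent of $Z$.

Let $W_-$ have the law of $\gamma+Z-d$ conditioned to lie in $[\gamma/2,2\gamma]$. This event has probability at least $1-e^{-c\gamma^2}$. By Harris's inequality and Lemma \ref{lem:depth}(1) with $r=2\gamma/\sqrt n$,
\[
H_n(x)\ge H_m(x)\,\Prob(\gamma+Z-d>x\sqrt n)\ge(1-\eps)\,s(2\gamma/\sqrt n-x)\,\Prob(W_->x\sqrt n).
\]
Since $W_-\le2\gamma$ and $s$ vanishes on $(-\infty,0]$, the right side is at least $(1-\eps)\,\E s(W_-/\sqrt n-x)$. This proves \eqref{eq:sand}.

The moment bounds and the limit law follow from Gaussian tails and Lemma \ref{lem:cross}(3). Finally, $W/\sqrt n-D>x$ is equivalent to $W^2/(x+D)_+^2>n$, which gives \eqref{eq:sandtau}.
\end{proof}

\subsection{Two static models}

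Fix an arm $a$. In each of the following models the variables $(W_b,J_b,D_b)_{b\in[K]}$ are all independent.
\begin{itemize}
\item Model $(-)$: $W_a\sim W_-$, $W_b\sim W_+$ for $b\ne a$, and every $J_b=1$.
\item Model $(+)$: $W_a\sim W_+$ and $J_a=1$, while $W_b\sim W_-$ and $J_b\sim\mathrm{Bernoulli}(1-\eps)$ for $b\ne a$.
\end{itemize}
Define the nonincreasing functions
\[
N_b(v)\equiv\begin{cases}0,&\text{if }J_b=0\text{ and }v+\Delta_b\ge-M\delta,\\ W_b^2/(v+G_b)_+^2,&\text{otherwise.}\end{cases}
\]
In model $(\pm)$, let $\Psi_\pm(v,t)\equiv\Prob(\sum_{b\ne a}N_b(v)\le t)$ and $L\equiv\inf\{v:\sum_bN_b(v)\le t\}$. The substitution $u=N_a(v)$ shows that
\begin{equation}\label{eq:I}
I_\pm(t)\equiv\int_0^t\E\,\Psi_\pm(W_a/\sqrt u-G_a,\,t-u)\dd u=\E N_a(L).
\end{equation}

\begin{lemma}\label{lem:static}
For $0<t\le2T$,
\[
I_-(t)\ge(1-C\eta)\,n^\dagger_{a;(1-C\eta)t},\qquad I_+(t)\le(1+C\eta)\,n^\dagger_{a;(1+C\eta)t}.
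\]
\end{lemma}

\begin{proof}
We condition on $G$ throughout. In both models the weights $w_b\equiv J_bW_b^2/\gamma^2$ satisfy $|\E w_b-1|\le C\eta$ and $\|w_b-1\|_{16}\le C/\gamma$. For $v>-\min_bG_b$ let $F(v)\equiv\sum_bw_b\gamma^2/(v+G_b)^2$. Define $\ell$ by $\E F(\ell)=t$, and put
\[
x_b\equiv\ell+G_b,\quad x\equiv\min_bx_b,\quad r_b\equiv x/x_b,\quad\nu_b\equiv\gamma^2/x_b^2,\quad\nu\equiv\gamma^2/x^2,\quad\Sigma\equiv\sum_br_b^3\ge1 .
\]
Then $\nu_b=\nu_b(t';G)$ for some $t'$ with $|t'/t-1|\le C\eta$. So it suffices to compare $\E N_a(L)$ with $\nu_a$.

\noindent(\textbf{Step 1}). Let $\Xi\equiv\Sigma^{-1}\sum_b(w_b-\E w_b)r_b^2$ and $\Xi'\equiv\Sigma^{-1}\sum_b(w_b-1)r_b^3$. Then $\E\Xi=0$ and $|\E\Xi'|\le C\eta$. Since $r_b\le1$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{eq:MZ}
\|\Xi\|_{16}+\|\Xi'-\E\Xi'\|_{16}\le C\gamma^{-1}\Sigma^{-1/2}.
\end{equation}
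For $|u|\le1/2$, the expansion $(1+r_bu)^{-2}=1-2r_bu+O(r_bu^2)$ yields
\[
F(\ell+xu)-t=\nu\Sigma\big[\Xi-(1+\Xi')(2u+O(u^2))\big].
\]
Let $\mathcal E\equiv\{|\Xi|+|\Xi'|\le c\}$ with $c$ small. On $\mathcal E$ this expression has a root $U$ with $|U|\le|\Xi|$, and so $U=\Xi/2+O(\Xi^2+\Xi'^2)$. Consequently
\[
N_a(\ell+xU)=w_a\nu_a\big(1-r_a\Xi+O(\Xi^2+\Xi'^2)\big).
\]
Now $\E[w_a\Xi]=\E[(w_a-1)\Xi]=O(\eta)$ and $\E[w_a(\Xi^2+\Xi'^2)]=O(\eta)$. On $\mathcal E^c$ we have $1+|\Xi|\le C(\Xi^2+\Xi'^2)$. Hence
\begin{equation}\label{eq:good}
\E[N_a(\ell+xU);\mathcal E]=(1+O(\eta))\,\nu_a,\qquad\E[w_a;\mathcal E^c]\le C\eta .
\end{equation}
In model $(-)$ we have $L=\ell+xU$ on $\mathcal E$, and the first claim follows.

\noindent(\textbf{Step 2}). In model $(+)$ we have $\sum_bN_b\ge F$, so $L\ge\ell+xU$ on $\mathcal E$. To treat $\mathcal E^c$, we show that
\begin{equation}\label{eq:crude}
N_a(L)\le4w_a\nu_a+36M^2\nu_a\Sigma|\Xi|.
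\end{equation}
This is clear if $\ell-L\le x_a/2$, so assume the opposite. If $x_b=x$, then $N_b(v)=\infty$ for $v<-G_b-M\delta$. Also $x\ge\delta/2$, because $\nu\le t'\le4T$. Thus $x_a/2<\ell-L\le x+M\delta\le3Mx$, which gives $\nu\le36M^2\nu_a$. Since $L<\ell$,
\[
N_a(L)\le t-\sum_{b\ne a}N_b(\ell)\le t-F(\ell)+w_a\nu_a=w_a\nu_a-\nu\Sigma\,\Xi,
\]
and \eqref{eq:crude} follows. By \eqref{eq:MZ},
\[
\E[\Sigma|\Xi|;\mathcal E^c]\le C\,\Sigma\,\E(|\Xi|+|\Xi'-\E\Xi'|)^{16}\le C\gamma^{-16}.
\]
As $M^2=\gamma^{12}$, we obtain $\E[N_a(L);\mathcal E^c]\le C\eta\nu_a$. Together with \eqref{eq:good}, this proves the second claim.
\end{proof}

By \eqref{eq:sandtau}, $\Psi(v,t)\ge\Psi_-(v,t-K+1)$. The next lemma is the converse bound.

\begin{lemma}\label{lem:deep}
Let $\rho_j\equiv2^jM\delta$. For all $v\in\R$ and $t\ge0$,
\[
\Psi(v,t)\le(1+C\eta)\,\Psi_+(v,t+\eta T)+2\sum_{j\ge1}e^{-\sqrt{2^{j-1}M}}\,\Psi_+(v+2\rho_j,t+\eta T).
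\]
\end{lemma}

\begin{proof}
We work in model $(+)$. Let $y_b\equiv-v-\Delta_b$ and $\mathcal D\equiv\{b\ne a:y_b>\rho_0\}$, and put
\[
\pi\equiv\Prob\Big(\sum_{b\notin\mathcal D\cup\{a\}}N_b(v)\le t\Big)\prod_{b\in\mathcal D}q(y_b).
\]
For $b\in\mathcal D$, the time $\tau_b(v+\Delta_b)$ is finite with probability $q(y_b)$. For the other $b\neq a$, it dominates $N_b(v)$ by \eqref{eq:sandtau}. Hence $\Psi(v,t)\le\pi$.

The sequence
\[
\chi_j\equiv\sum_{b\in\mathcal D}[h(y_b)-h(y_b-\rho_j)]
\]
is nondecreasing and bounded. Let $j\ge0$ be the smallest integer with $\chi_j\le\sqrt{2^jM}$.

\noindent(\textbf{Case 1}: $j=0$). Condition on $X_b\equiv D_b-y_b>0$ for all $b\in\mathcal D$. With $r\equiv\gamma\delta$, these arms satisfy $N_b(v)\le4\gamma^2/X_b^2=4\eta Tr^2/X_b^2$. By Lemma \ref{lem:depth}(3)--(4), the conditional probability that $\sum_{\mathcal D}N_b(v)>\eta T$ is at most
\[
\sum_{b\in\mathcal D}\E\min(1,4r^2/X_b^2)\le C(r/\rho_0)\chi_0\le C\gamma/\sqrt M=C\eta .
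\]
Therefore $\Psi_+(v,t+\eta T)\ge(1-C\eta)\pi$.

\noindent(\textbf{Case 2}: $j\ge1$). Write $\rho\equiv\rho_j$. Condition on $X_b\equiv D_b-(y_b-\rho)_+>0$ for all $b\in\mathcal D$. This event has probability $e^{\chi_j}\prod_{\mathcal D}q(y_b)$. On it, $N_b(v+2\rho)\le4\gamma^2/(\rho+X_b)^2$ for $b\in\mathcal D$.

If $y_b\ge\rho$, then $\Prob(X_b\le\rho)\le h(y_b)-h(y_b-\rho)$. If $y_b<\rho$, then $h(y_b-\rho)=0$, and Lemma \ref{lem:depth}(2) gives
\[
\Prob(X_b\le\rho)=s(\rho)\le C2^{j/2}s(y_b)\le C2^{j/2}h(y_b).
\]
By Lemma \ref{lem:depth}(3), the conditional mean of $\sum_{\mathcal D}N_b(v+2\rho)$ is thus at most
\[
C\gamma^2\rho^{-2}2^{j/2}\chi_j\le CTM^{-3/2}\le\eta T/2 .
\]
Markov's inequality and the monotonicity of the remaining $N_b$ give $\Psi_+(v+2\rho,t+\eta T)\ge e^{\chi_j}\pi/2$. Finally, $\chi_j\ge\chi_{j-1}>\sqrt{2^{j-1}M}$.
\end{proof}

\section{Proofs for Section \ref{sec:results}}\label{sec:proofs}

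\subsection{Proofs of Proposition \ref{prop:arm} and Theorem \ref{thm:main}}

\begin{proof}[Proof of Proposition \ref{prop:arm}]
The inequalities \eqref{eq:sand} extend to expectations of nonnegative nondecreasing functions. So Lemma \ref{lem:exact}(2) gives
\[
\E n_{a;T}\ge1+(1-\eps)\sum_{n\ge1}\E\,\Psi_-(W_-/\sqrt n-G_a,\,T-K-n)\ge(1-\eps)\,I_-(T-K),
\]
because the summand is nonincreasing in $n$ and at most $1$. The lower bound now follows from Lemma \ref{lem:static}.

In the same way,
\[
\E n_{a;T}\le1+\int_0^T\E\,\Psi(W_+/\sqrt u-G_a,\,T-u)\dd u .
\]
We insert Lemma \ref{lem:deep} and write $T'\equiv(1+\eta)T$. Let $\lambda_j\equiv1+2^{j+2}M$. Since $W_+\ge\gamma/2$, for $u\le T$ we have $W_+/\sqrt u+2\rho_j\le\lambda_jW_+/\sqrt u$. By the monotonicity of $\Psi_+$ and the substitution $u=\lambda_j^2u'$,
\[
\int_0^T\E\,\Psi_+(W_+/\sqrt u-G_a+2\rho_j,\,T'-u)\dd u\le\lambda_j^2\,I_+(T').
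\]
As $\sum_{j\ge1}\lambda_j^2e^{-\sqrt{2^{j-1}M}}\le\eta$, we get $\E n_{a;T}\le1+(1+C\eta)I_+(T')$. Lemma \ref{lem:static} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiply Proposition \ref{prop:arm} by $\Delta_a$ and sum over $a$. Lemma \ref{lem:time} then gives
\[
(1-C\eta-CK/T)\,\Reg_T^\dagger\le R\le(1+C\eta)\,\Reg^\dagger_T+\|\Delta\|_1 .
\]
By the same lemma, $(K/T)\Reg^\dagger_T\le\|\Delta\|_1$.
\end{proof}

\subsection{Proof of Corollary \ref{cor:star}}

\begin{lemma}\label{lem:dagstar}
Suppose $\gamma^2\ge3\log\log T$ and $0<t\le2T$, and let $t'\equiv(1+10\eta)t$. Then
\[
(1-C\eta)\,n^\ast_{a;t}\le n^\dagger_{a;t}\le(1+C\eta)\,n^\ast_{a;t'}+\min\big\{t\,q(\Delta_a/2),\,32\vartheta\,n^\ast_{a;t'}\big\}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{lem:cross}(4) gives $q(\eta\delta)\le\eps$. Since $\ell(t;G)\le\ell(t;\Delta)$,
\begin{equation}\label{eq:nulower}
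\nu_a(t;G)\ge\gamma^2/(\ell(t;\Delta)+\Delta_a+D_a)^2 .
\end{equation}
The lower bound follows because $\ell(t;\Delta)\ge\delta/2$.

For the upper bound, write $\ell'\equiv\ell(t';\Delta)\ge\delta/2$ and $n_b'\equiv n^\ast_{b;t'}\le n_1'$. Then
\[
F\equiv\sum_b\frac{\gamma^2}{(\ell'+G_b)^2}\ge(1-4\eta)\sum_bn_b'\,\ind_{D_b\le\eta\delta}.
\]
The right side has mean at least $(1+\eta)t$ and variance at most $\eps n_1't'$. Hence $\Prob(F<t)\le\eta$ and $\E(t-F)_+\le\eta n_1'$.

If $F\ge t$, then $\nu_a(t;G)\le n_a'$. If $F<t$, then each $\nu_b(t;G)$ exceeds the $b$-th term of $F$, so $\nu_a(t;G)\le n_a'+t-F$. This settles the case $\Delta_a\le\ell'$, in which $n_1'\le4n_a'$.

Now let $\Delta_a>\ell'$, so that $\gamma^2/\Delta_a^2\le4n_a'$. Since $\ell(t;G)>-D_1$, we have $\nu_a(t;G)\le16n_a'$ unless $D_1>\Delta_a/2$. Thus $n^\dagger_{a;t}\le(1+16\eta)n_a'+tq(\Delta_a/2)$. By Lemma \ref{lem:cross}(4), $tq(\Delta_a/2)\le8\vartheta\gamma^2/\Delta_a^2\le32\vartheta n_a'$.
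\end{proof}

Lemmas \ref{lem:time} and \ref{lem:dagstar} give $1-C\eta\le\Reg_T^\dagger/\Reg_T^\ast\le1+C(\eta+\vartheta)$. Since $\ell(T;\Delta)\le\delta\sqrt K$, we also have
\[
\|\Delta\|_1/\Reg^\ast_T\le\max_a(1/n^\ast_{a;T})\le2K/T+2\|\Delta\|_\infty^2/\gamma^2 .
\]
The corollary now follows from Theorem \ref{thm:main}.\qed

\subsection{Proof of Proposition \ref{prop:sharp}}

Note that $q(\gamma^{-4})\le\eps$ by Lemma \ref{lem:cross}(4), and that \eqref{eq:nulower} holds for all $\gamma$ and $t$.

(1). Let $x\equiv\gamma^{-1}-\gamma^{-4}$, $\tau\equiv\tau(x)$ and $U\equiv x\sqrt\tau$. By \eqref{eq:sandtau}, $\E\tau\le C\gamma^4$, and $U-\gamma$ tends to $Z$ in law.

Let $\xi_k$ be the increments of the walk. The overshoot $x\tau-\gamma\sqrt\tau-S_\tau$ lies in $[0,x+|\xi_\tau|]$. By Wald's identity, $\E S_\tau=0$ and $\E|\xi_\tau|\le(\E\sum_{k\le\tau}\xi_k^8)^{1/8}\le C\sqrt\gamma$. Multiplying the mean overshoot by $x$ gives $\E U^2-\gamma\E U=o(1)$. By Fatou's lemma,
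\[
x^2\mm(x)=\E U^2=\gamma^2-\E(U-\gamma)^2+o(1)\le\gamma^2-1+o(1).
\]
Apply Lemma \ref{lem:exact}(3) with $r=\gamma^{-4}$, and Lemma \ref{lem:cross}(4) with $\vartheta=\gamma^{-5}$. This gives $\Delta_2^2\,\E n_{2;T}\le\gamma^2-1+o(1)$. On the other hand, $\ell(T;\Delta)\le\sqrt2\delta$ and \eqref{eq:nulower} show that $\Delta_2^2n^\ast_{2;T}$ and $\Delta_2^2n^\dagger_{2;T}$ are at least $\gamma^2-o(1)$.

(2). On $\{D_2\le\gamma^{-4}\}$ we have $\nu_2(T;G)\ge(1-o(1))n^\ast_{2;T}$ by \eqref{eq:nulower}. If moreover $D_1>2/\gamma$, then $\nu_2(T;G)\ge T/2$. The probability $q(2/\gamma)$ tends to $0$ and is at least $\bar\Phi(\gamma+2/\gamma)\ge c\gamma^{-1}e^{-\gamma^2/2}$. Since $n^\ast_{2;T}\le\gamma^4$, we get $\Reg^\dagger_T/\Reg_T^\ast\ge1-o(1)+c\vartheta$. As $n^\ast_{2;T}\to\infty$, Theorem \ref{thm:main} gives $R/\Reg^\dagger_T\to1$.

(3). With probability tending to one, the differences between bonuses dominate the gap, and the gap dominates the noise. The arms are then pulled in cycles, with arm $K$ last in each cycle after the first. So $n_{K;T}=j$. Since $G/\gamma\to0$ in probability, both $n^\ast_{K;T}$ and $n^\dagger_{K;T}$ tend to $T/K$.

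(4). In the limit the indices divided by $\gamma$ are noiseless. Bringing both indices below $\ell(T;\Delta)$ takes $T-j$ and $j+1$ pulls, that is, $T+1$ rounds. The last of these pulls goes to arm $1$, because $n^{-1/2}-(n+1/2)^{-1/2}$ decreases in $n$ and $T-j-1>j$. Hence $\E n_{2;T}\to j+1$.\qed

\subsection{Proof of Corollary \ref{cor:LR}}

Here implied constants may depend on the instance. By Theorem \ref{thm:main}, it suffices to prove the formula for $\Reg^\dagger_T=\E X$, where $X\equiv\sum_a\Delta_a\nu_a(T;G)$.

Put $R_0\equiv\gamma^2\sum_{\Delta_a>0}1/\Delta_a$ and $p\equiv\bar\Phi(\gamma+\Delta_{\min})^{k_0}$. Let $D_0$ be the smallest depth among the optimal arms, and fix $b$ with $\Delta_b=\Delta_{\min}$. In Lemma \ref{lem:cross}(4) the first summand dominates, locally uniformly in $y>0$. So $\Prob(D_0>y)=(1+o(1))p$ whenever $|y-\Delta_{\min}|\le2\eta$. We also use $q(\eta)\le\eps$ and $\nu_a(T;G)\le\gamma^2/(G_a-\min_iG_i)^2$.

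For the upper bound we consider three events.
\begin{itemize}
\item If $D_0\le\eta$, then $X\le(1+o(1))R_0$.
\item If $\eta<D_0\le\Delta_{\min}-\eta$, then $X=O(\gamma^6)$. This event has probability at most $\eps$.
\item Given $D_0>\Delta_{\min}-\eta$, we have $D_b\le\eta$ with probability $1-o(1)$. Arms with gap above $\Delta_{\min}$ then receive $O(\gamma^2)=o(T)$ pulls. As $X=O(T)$ always, this event contributes at most $(1+o(1))T\Delta_{\min}p$.
\end{itemize}

For the lower bound, \eqref{eq:nulower} gives $X\ge(1-o(1))R_0$ on $\{\max_aD_a\le\eta\}$. The disjoint event $\{D_0>\Delta_{\min}+2\eta,\ D_b\le\eta\}$ has probability $(1+o(1))p$, and on it $X\ge\Delta_{\min}(T-k_0\gamma^6)$. Since $\gamma^6p\to0$, the claim follows.\qed

\subsection{Proof of Corollary \ref{cor:max}}

Write $n^\ast_{1;T}=pT$, so that $p\ge1/K$. Since $\Delta_a=\gamma\{(n^\ast_{a;T})^{-1/2}-(pT)^{-1/2}\}$,
\[
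\Reg_T^\ast=\gamma\sum_{a\ge2}(n^\ast_{a;T})^{1/2}-\gamma\sqrt T\,(1-p)/\sqrt p .
\]
By concavity, $\sup_\Delta\Reg^\ast_T=c_K\gamma\sqrt T$. The supremum is attained at gaps of order $\gamma/\sqrt T$.

Let $\gamma^2=\log T+2\log\log T$. Lemma \ref{lem:cross}(4) gives $Tyq(y/2)\le C\sqrt T$ for $0<y\le1$. The upper bound follows from Lemma \ref{lem:dagstar} and Theorem \ref{thm:main}.

For the lower bound, fix $\kappa\in(0,1)$ and let $\gamma_1^2\equiv(1-\kappa)\log T$. If $\gamma\ge\gamma_1$, use the maximizing gaps for $\gamma_1$. The ratio $\Reg^\ast_T/T$ depends on $(T,\gamma)$ only through $T/\gamma^2$, so it is nondecreasing in $\gamma$ by Lemma \ref{lem:time}. Lemma \ref{lem:dagstar} and Theorem \ref{thm:main} then give $R\ge(c_K-o(1))\gamma_1\sqrt T$.

If $0<\gamma<\gamma_1$, take $\Delta=(0,1,\dots,1)$. On $\{Y_{1,1}<-2,\ D_2\le1\}$, arm $1$ is pulled only once. For every $\gamma>0$ we have $s(1)\ge\Prob(S_n\ge-n\text{ for all }n)>0$. Hence $R\ge cT\bar\Phi(\gamma_1+2)=T^{(1+\kappa)/2-o(1)}$. Now let $\kappa\downarrow0$.\qed

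\subsection{Proof of Theorem \ref{thm:canon}}\label{sec:canon}

Here $\vartheta=\gamma^{-5}$, and every fixed power of $\gamma$ is $T^{o(1)}$.

\noindent(\textbf{Step 1}). We collect the properties of $\mm$. By \eqref{eq:sandtau} and $q(\eta\delta)\le\eps$, for $x\ge\delta/2$,
\begin{equation}\label{eq:m1}
(1-C\eta)\frac{\gamma^2}{x^2}\le\mm(x)\le1+(1+C\eta)\frac{\gamma^2}{x^2},\qquad\|\tau(x)\|_4\le C\Big(1+\frac{\gamma^2}{x^2}\Big).
\end{equation}
Also $\mm(x)\ge c\,s(x)/x^2\to\infty$ as $x\downarrow0$, by Lemma \ref{lem:depth}(2). The independence of $Y_n$ and $\Lambda_n$ gives
\[
\mm(x)=1+\sum_{n\ge1}\E\,\bar\Phi\big(\sqrt n(x+\Lambda_n)-\gamma\big),\qquad-\mm'(x)=\sum_{n\ge1}\sqrt n\,\E\,\varphi\big(\sqrt n(x+\Lambda_n)-\gamma\big).
\]
So $\mm$ is continuous and strictly decreasing. Since $\Lambda_n\ge0$,
\begin{equation}\label{eq:m2}
|\mm'(x)|\le C(1+\gamma/x)^3,\qquad\mm(1.05\gamma)\le1+\eta .
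\end{equation}
For $\gamma^{-30}\le x\le1.2\gamma$, the least $n$ with $x\sqrt n\ge0.8\gamma$ satisfies $|x\sqrt n-\gamma|\le\gamma/5$. For this $n$, \eqref{eq:invert} and Lemma \ref{lem:cross}(3) give $\Prob(\sqrt n\Lambda_n\le1)\ge1/2$. Hence
\begin{equation}\label{eq:m3}
|\mm'(x)|\ge\varphi(\gamma/5+1)/2\ge T^{-0.05}\qquad\text{for }\gamma^{-30}\le x\le1.2\gamma .
\end{equation}
By \eqref{eq:m1}, $\ell^\sharp\ge\delta/2$. Write $x_a\equiv\ell^\sharp+\Delta_a$ and $\mm_a\equiv\mm(x_a)\ge1$.

\noindent(\textbf{Step 2}). We treat the arms in $\mathcal F\equiv\{a:x_a\le\eta\}$. We may assume that $\mathcal F$ is nonempty, so that $\ell^\sharp\le\eta$.

Let $t_-\equiv(1-C\eta)(T-K)$ and $t_+\equiv(1+C\eta)T$, with $C$ large. By \eqref{eq:m1}, the time $t^\sharp\equiv\sum_b\gamma^2/x_b^2$ lies in $[t_-,t_+]$, and $\Reg^\ast_{t^\sharp}\le2\Reg_T^\sharp$. By \eqref{eq:m1}, Proposition \ref{prop:arm} and Lemma \ref{lem:dagstar}, for $a\in\mathcal F$ both $\mm_a$ and $\E n_{a;T}$ lie between $(1-C\eta)n^\ast_{a;t_-}$ and $(1+C\eta)n^\ast_{a;t_+}$.

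With $f(t)\equiv\sum_{\mathcal F}\Delta_an^\ast_{a;t}$, we claim that $f(t_+)-f(t_-)\le C\eta\Reg_T^\sharp$.
\begin{itemize}
\item If $K\le\eta T$, the difference is at most $\Reg^\ast_{t_+}-\Reg^\ast_{t_-}\le C\eta\Reg^\ast_{t^\sharp}$ by Lemma \ref{lem:time}.
\item If $K>\eta T$, it is at most $\eta(t_+-t_-)\le C\eta K$. Arms with $\Delta_a\le1/4$ have $\mm_a\ge2\gamma^2$, so there are fewer than $K/2$ of them. Thus $\Reg_T^\sharp\ge K/8$.
\end{itemize}
It follows that $|\sum_{\mathcal F}\Delta_a(\E n_{a;T}-\mm_a)|\le C\eta\Reg_T^\sharp$.

\noindent(\textbf{Step 3}). If $\Delta_a\ge3\gamma$, then $\mm_a$ and $\E n_{a;T}$ both lie in $[1,1+C\eta]$, by \eqref{eq:m2} and Lemma \ref{lem:exact}(3) with $r=\Delta_a/2$. It remains to show that
\begin{equation}\label{eq:coarse}
\Big|\sum_{a\in\mathcal C}\Delta_a(\E n_{a;T}-\mm_a)\Big|\le C\eta\Reg_T^\sharp,\qquad\mathcal C\equiv\{a:x_a>\eta,\ \Delta_a<3\gamma\}.
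\end{equation}
Let $r\equiv\gamma^{-20}$. By \eqref{eq:m2}, $|\mm(x_a\pm3r)-\mm_a|\le\eta$ for $a\in\mathcal C$.

Two cases are immediate. If $\ell^\sharp<2r$, then Lemma \ref{lem:exact}(3) and Lemma \ref{lem:cross}(4) give $\E n_{a;T}\le(1+C\eta)\mm_a$ on $\mathcal C$. If $\ell^\sharp>1.1\gamma$, then $\E n_{a;T}\ge1\ge\mm_a-\eta$. So we may assume $\ell^\sharp\ge2r$ when bounding the sum in \eqref{eq:coarse} from above, and $\ell^\sharp\le1.1\gamma$ when bounding it from below.

Let $\ell_0\equiv\min(\ell^\sharp,1.1\gamma)$. We use the level $v_-\equiv\ell_0-r$ for the upper bound and $v_+\equiv\ell_0+r$ for the lower bound. Put $F(v)\equiv\sum_b\tau_b(v+\Delta_b)$. In the respective cases,
\[
v_\pm\ge r,\qquad\pm(T-\E F(v_\pm))\ge0,\qquad|\mm(v_\pm+\Delta_a)-\mm_a|\le\eta\quad\text{for }a\in\mathcal C .
\]
Thus \eqref{eq:coarse} follows once we show that $\sum_{\mathcal C}\Delta_ae_a^\pm\le\eta\Reg_T^\sharp$, where
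\[
e_a^\pm\equiv\E\big(\pm[\tau_a(v_\pm+\Delta_a)-n_{a;T}]\big)_+ .
\]
Lemma \ref{lem:exact}(1) gives $\sum_ae_a^\pm=\E(\pm[F(v_\pm)-T])_+$. By \eqref{eq:m1} and the Marcinkiewicz--Zygmund inequality, $\|F(v_\pm)-\E F(v_\pm)\|_4\le T^{0.51}$. In particular $\sum_ae_a^\pm\le T^{0.51}$. Since $\Delta_a<3\gamma$ on $\mathcal C$, this suffices when $\Reg_T^\sharp\ge T^{2/3}$.

Suppose instead that $\Reg_T^\sharp<T^{2/3}$. Then $\sum_{\Delta_b\le1}\mm(\ell_0+\Delta_b)\ge T/2$. Replacing $\ell_0$ by $v_\pm$ changes each of these terms by a fraction at least $T^{-0.06}$. This follows from \eqref{eq:m1} and \eqref{eq:m3} if $\ell_0+\Delta_b\ge\gamma^{-30}$. Otherwise only $v_+$ occurs, and it follows from \eqref{eq:m1}. Hence $\pm(T-\E F(v_\pm))\ge T^{0.9}$, and the fourth moment bound gives
\[
e_a^\pm\le T^{4\cdot0.51}/T^{3\cdot0.9}\le\eta\,\mm_a .
\]
This proves \eqref{eq:coarse} and the theorem.\qed

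\appendix

\section{Boundary crossing probability estimates}

Part (1) below is a standard blocking bound; compare \cite[Lemma A.1]{HKZ24}. The union bound in part (4) is from \cite[Lemma 8]{RZ24}.

\begin{lemma}\label{lem:cross}
For $\gamma\ge C$ the following hold.
\begin{enumerate}
\item For $1\le m\le n$, we have $\Prob(\min_{m\le k\le n}Y_k\le0)\le C\gamma^2(1+\log(n/m))e^{-\gamma^2/2}$.
\item For $n\ge1$ and $v\ge1/(2\gamma)$, the variable $\zeta_n=\sqrt n\sup_{k\ge n}(-Y_k)$ satisfies
\[
\Prob(\zeta_n\ge v)\le C(\gamma+v)^2e^{-(\gamma+v)^2/2}.
\]
\item Let $d\equiv\sup_{1\le t\le\eps^{-5}}\{\mathsf B(t-1)-\gamma(\sqrt t-1)\}\ge0$. For $r\ge0$,
\[
\Prob(d>r)\le e^{-2\gamma r/3}+e^{-c\gamma^2}.
\]
\item For $y>0$, we have $q(y)\le C\gamma^2\log(2+1/y)e^{-\gamma^2/2}$, and
\[
\bar\Phi(\gamma+y)\le q(y)\le\sum_{n\ge1}\bar\Phi(\gamma+y\sqrt n)\le\frac{\vartheta\gamma^2}{Ty^2}.
\]
\end{enumerate}
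\end{lemma}

\begin{proof}
We use the bound $\Prob(\sup_{u\le t}\mathsf B(u)\ge b)\le e^{-b^2/(2t)}$, which applies to $-S_k$ as well.

(1). Cover $[m,n]$ by at most $1+2\gamma^2\log(n/m)$ blocks of the form $[t,(1+\gamma^{-2})t]$. Each block contributes at most $e^{1/2-\gamma^2/2}$.

(2). Let $u\equiv\gamma+v$ and $\theta\equiv1+u^{-2}$. The block $[n\theta^j,n\theta^{j+1}]$ contributes at most $\exp\{-(\gamma+v\theta^{j/2})^2/(2\theta)\}$. Since $2uv\ge1$,
\[
(\gamma+v\theta^{j/2})^2\ge u^2+2uv(\theta^{j/2}-1)\ge u^2+j/(4u^2).
\]
Now sum over $j\ge0$.

(3). On $[1,4]$ we have $\sqrt t-1\ge(t-1)/3$, and $\sup_{u\ge0}\{\mathsf B(u)-\gamma u/3\}$ is exponential with rate $2\gamma/3$. On $[4,\eps^{-5}]$ we have $\sqrt t-1\ge\sqrt t/2$. So on each of $O(\log\gamma)$ dyadic blocks, the process becomes positive with probability at most $e^{-\gamma^2/16}$.

(4). The first bound follows from (1) and (2) with $m=1$, $n=\lceil y^{-2}\rceil$ and $v=1$. The next two inequalities follow from $\{D>y\}=\bigcup_n\{Y_n<-y\}$. Comparing the sum with an integral bounds it by $y^{-2}\,\E(Z-\gamma)_+^2\le2\varphi(\gamma)/(\gamma^3y^2)\le\vartheta\gamma^2/(Ty^2)$.
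\end{proof}

\end{document}
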